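\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}{Problem}

\def\R{\mathbb R}
\def\A{\mathcal A}
\def\X{\mathcal X}

\begin{document}
\title{Classification of hyperplane arrangements\\ with chambers of equal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mirrors of a finite reflection group divide Euclidean space into congruent chambers. Klivans and Swartz asked in 2011 whether any other finite central hyperplane arrangement has this property, and Ehrenborg, Klivans and Reading showed that there is none in dimension three. We settle the problem in all dimensions and under a weaker hypothesis: if all chambers have the same volume, then the arrangement is a reflection arrangement. In fact, every other arrangement has a chamber whose mirror image in one of its walls is properly contained in the neighboring chamber. We also prove a combinatorial counterpart, which implies that the vertex-transitive tope graphs of oriented matroids are exactly the Cayley graphs of finite Coxeter groups.
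\end{abstract}

\section{Introduction}

The best understood hyperplane arrangements are the reflection arrangements, formed by all the mirrors of a finite reflection group. The group permutes the chambers transitively, so no chamber can be told from another, either metrically or combinatorially. It is natural to ask how much of this uniformity is needed to recover the group.

The metric question arose in the study of characteristic polynomials. Proving a conjecture of Drton and Klivans \cite{DK}, Klivans and Swartz \cite{KS} expressed the coefficients of the characteristic polynomial as sums of projection volumes of the chambers. If all chambers are congruent, the polynomial can therefore be read from a single chamber. They asked whether there is a real central arrangement with congruent chambers that is not a reflection arrangement. In the plane there is clearly none, and Ehrenborg, Klivans and Reading \cite{EKR} proved that there is none in dimension three. Winter \cite{Win} classified the vertex-transitive zonotopes. This answers the question in every dimension under the additional assumption that the isometries of the arrangement act transitively on its chambers. To our knowledge, the question itself has remained open in every dimension $d\geq 4$.

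The combinatorial question is best stated for the tope graph, whose vertices are the chambers, two of them being adjacent if exactly one hyperplane separates them. Tope graphs are defined for all oriented matroids, and they are partial cubes. Marc \cite{Mcubic} classified the cubic, vertex-transitive partial cubes, and all tope graphs on his list come from reflection arrangements. In arbitrary rank he proved that the mirror graphs, in which every $\Theta$-class is reversed edge by edge by an automorphism, are the Cayley graphs of finite Coxeter groups \cite{Mmirror}. Xie, Feng and Xu \cite{XFX} determined the regular partial cubes in which all convex cycles have the same length.

In this paper we answer both questions without assuming any symmetry. By the volume of a chamber we mean the volume of its intersection with the unit ball. Our main result reads as follows.

\begin{thm}\label{thm:main}
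For a finite central hyperplane arrangement $\A$ in $\R^d$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\A$ is a reflection arrangement;
\item all chambers of $\A$ are congruent;
\item all chambers of $\A$ have the same volume;
\item there are no adjacent chambers $C,C'$ such that the mirror image of $C$ in their common wall is a proper subset of $C'$.
\end{enumerate}
\end{thm}

The equivalence of (i) and (ii) settles the problem of Klivans and Swartz. We are not aware of an earlier proof that (iii) implies (i) even for $d=3$, where it lists all the ways of cutting a sphere by great circles into pieces of equal area.

Call a graph \emph{semiregular} if it is regular and, for every $\ell$, all its vertices lie on the same number of convex cycles of length $\ell$. Every vertex-transitive graph is semiregular.

\begin{thm}\label{thm:comb}
The tope graph of an oriented matroid is semiregular if and only if it is the Cayley graph of a finite Coxeter group with respect to its Coxeter generators. In particular, a simple oriented matroid with a vertex-transitive tope graph is isomorphic to the oriented matroid of a reflection arrangement.
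\end{thm}

The approach to Theorem \ref{thm:comb} is taken from \cite{Mcubic}. There, local information is carried along a $\Theta$-class through a chain of convex cycles, called a convex traverse. Finiteness restricts what can happen at the end of such a chain, and once the convex cycles are under control they give a Coxeter presentation. The simplicial case of Theorem \ref{thm:main} has a similar geometric proof, in which the information carried is which side of a hyperplane has the smaller dihedral angle. For Theorem \ref{thm:comb} we use the traverses themselves.

\section{Preliminaries}

This section collects the definitions and the known results that we use. Sections \ref{sec:main} and \ref{sec:comb} contain the proofs of the two theorems and can be read independently of each other.

An \emph{arrangement} $\A$ is a finite set of linear hyperplanes in the Euclidean space $\R^d$. Its \emph{chambers} are the connected components of the complement of their union. A \emph{wall} of a chamber is a hyperplane spanned by one of its facets. We write $s_H$ for the orthogonal reflection in a hyperplane $H$. If $s_H(\A)=\A$ for all $H\in\A$, then the unit normals of $\A$ form a root system. In this case the reflections $s_H$ generate a finite group that contains no other reflections \cite[Sections 1.2 and 1.14]{Hum}, that is, $\A$ is a \emph{reflection arrangement}.

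A \emph{partial cube} is an isometric subgraph of a finite hypercube. Its \emph{$\Theta$-classes} are the sets of edges that change the same coordinate. Each $\Theta$-class is a cut, and a walk is a geodesic if and only if it uses no $\Theta$-class twice. A subgraph is \emph{convex} if it contains all geodesics between its vertices. All 4-cycles of a partial cube are convex, and opposite edges of a convex cycle lie in the same $\Theta$-class. A \emph{half} of a cycle of length $2m$ is a subpath with $m$ edges.

\begin{defi}[\cite{Mgirth}]
Let $e,e'$ be distinct edges of a $\Theta$-class $F$. A \emph{convex traverse} from $e$ to $e'$ is a sequence of convex cycles, the first containing $e$ and the last containing $e'$, with the following properties. Consecutive cycles meet in a single edge, which belongs to $F\setminus\{e,e'\}$, and all other pairs are disjoint. Moreover, removing the edges of $F$ from their union leaves two geodesics, called the \emph{sides} of the traverse.
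\end{defi}

\begin{lem}[{\cite[Lemma 2.2 and Corollary 2.4]{Mgirth}}]\label{lem:traverse}
Let $uv$ and $u'v'$ be distinct edges of a $\Theta$-class of a partial cube, with $u$ and $u'$ on the same side of it. Then there is a convex traverse from $uv$ to $u'v'$. Every $u,u'$-geodesic is a side of such a traverse or contains a half of a convex cycle.
\end{lem}

Call a walk \emph{straight} if it never uses an edge twice in a row and contains no half of a convex cycle. We record two consequences of Lemma \ref{lem:traverse}. For Cayley graphs of Coxeter groups, the first is a special case of Tits' solution of the word problem.

\begin{claim}\label{clm:straight}
Every straight walk in a partial cube is a geodesic. In particular, there is no infinite straight walk.
\end{claim}

\begin{proof}
Otherwise take a shortest subwalk that uses a $\Theta$-class twice. It consists of an edge $e$, a geodesic $P$ of positive length, and an edge $e'$ in the class of $e$. As $P$ contains no half of a convex cycle, it is a side of a convex traverse from $e$ to $e'$. But then $e$ and an initial segment of $P$ form a half of the first cycle of the traverse.
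\end{proof}

\begin{claim}\label{clm:simply}
Attaching a disc to each convex cycle of a partial cube gives a simply connected complex.
\end{claim}

\begin{proof}
We contract closed walks by induction on their length. A nontrivial closed walk has the form $ePe'Q$, where $e$ and $e'$ cross the same $\Theta$-class in opposite directions. If $e$ and $e'$ are the same edge, then $P$ and $Q$ are shorter closed walks. Otherwise the discs of a convex traverse from $e$ to $e'$ form one disc. Its two sides are geodesics of the same length, which is at most the length of $P$ and at most the length of $Q$. Closing up $P$ and $Q$ by these sides gives two shorter closed walks.
\end{proof}

Oriented matroids appear only in Section \ref{sec:comb}, and we refer to \cite{OM} for the terminology. Deleting loops and all but one element of each parallel class does not change the tope graph. So let $M$ be a simple oriented matroid of rank $r$, with tope graph $G$. We need the following facts.

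\begin{enumerate}[({M}1)]
\item The graph $G$ is a partial cube whose $\Theta$-classes are the elements of $M$. It determines $M$ up to relabeling and reorientation \cite{BEZ}, \cite[Section 4.2]{OM}.

\item Let $Y$ be a covector with zero set $Z$. The topes above $Y$ induce a convex subgraph of $G$, which restriction to $Z$ identifies with the tope graph of $M|Z$. For every tope $v$, this subgraph has a vertex $Y\circ v$ that agrees with $v$ on $Z$, the \emph{gate} of $v$. The convex cycles of $G$ are exactly the subgraphs of this form for which the flat $Z$ has rank two \cite{KM}.

\item Fix a tope $b$, and order the topes $v$ by inclusion of the sets $S(v)$ of elements that separate $v$ from $b$. This poset is bounded. If it is a lattice, then $b$ is \emph{simplicial}, that is, the covectors below $b$ form a Boolean lattice whose atoms are $r$ cocircuits \cite{BEZ}, \cite[Section 4.4]{OM}.
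\end{enumerate}

By (M2), two $\Theta$-classes of a convex cycle of $G$ determine all its $\Theta$-classes, and two incident edges lie on at most one convex cycle.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin by describing the chambers along a single hyperplane. Fix $H\in\A$ and write the points of $\R^d=H\times\R$ as $(x,t)$, so that the reflection $s=s_H$ maps $(x,t)$ to $(x,-t)$. Let
$$\X=\{H\cap H' : H'\in\A,\ H'\neq H\}.$$
This is an arrangement in $H$, and we call its chambers \emph{panels}. Every panel $K$ is the common facet of a chamber $C^+(K)$ above $H$ and a chamber $C^-(K)$ below $H$. In the tope graph, the panels are the edges of the $\Theta$-class of $H$, and the facets of a panel are the convex cycles through the corresponding edge.

Let $X\in\X$. The $m\geq2$ hyperplanes of $\A$ that contain $X$ cut $\R^d$ into $2m$ open \emph{sectors}. For a panel $K$, let $S_X^+(K)$ and $S_X^-(K)$ be the sectors above and below $H$ that have $K$ in their boundary. Every hyperplane of $\A\setminus\{H\}$ contains a member of $\X$, so
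\begin{equation}\label{eq:chambers}
C^+(K)=\{t>0\}\cap\bigcap_{X\in\X}S_X^+(K),\qquad
sC^-(K)=\{t>0\}\cap\bigcap_{X\in\X}sS_X^-(K).
\end{equation}

Four of the sectors at $X$ have a facet in $H$, and they form two opposite pairs. Let $\theta_X\leq\theta'_X$ be the angles of these pairs. The two sectors above $H$ belong to different pairs, hence $\theta_X+\theta'_X\leq\pi$. We say that $X$ is \emph{balanced} (in $H$) if $\theta_X=\theta_X'$.

If $X$ is unbalanced, then $\theta_X<\pi/2$. The two sectors of angle $\theta_X$ are then
$$\{0<t<\langle f_X,x\rangle\}\quad\text{and}\quad\{\langle f_X,x\rangle<t<0\},$$
where $f_X\in H$ is a vector of length $\tan\theta_X$ orthogonal to $X$. We call a panel $K$ \emph{positive} or \emph{negative} for $X$ according to the sign of $\langle f_X,x\rangle$ on $K$. The narrow sector lies above the positive panels and below the negative ones. This gives the following.

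\begin{claim}\label{clm:sectors}
Let $K$ be a panel and $X\in\X$.
\begin{enumerate}[(a)]
\item If $X$ is balanced, then $S_X^+(K)=sS_X^-(K)$.
\item If $X$ is unbalanced and $K$ is positive for $X$, then
$$S_X^+(K)=\{0<t<\langle f_X,x\rangle\}\subsetneq sS_X^-(K).$$
\item If $X$ is unbalanced and $K$ is negative for $X$, then
$$sS_X^-(K)=\{0<t<-\langle f_X,x\rangle\}.$$
\end{enumerate}
\end{claim}

If all chambers are simplicial cones, we can now argue along a traverse. Suppose that some member of $\X$ is unbalanced. Pass from a panel to an adjacent one across it, from its negative to its positive side, and keep making steps of this kind as long as possible. No member of $\X$ is crossed twice, so the process stops. The last panel $K$ has an unbalanced wall and is positive for all its unbalanced walls. For simplicial chambers only the walls of $K$ are needed in \eqref{eq:chambers}, and therefore $C^+(K)\subsetneq sC^-(K)$.

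In general a chamber may have facets that are not adjacent to $K$, and we must also control the members of $\X$ for which $K$ is negative. The next lemma does this by giving priority to the smallest angles.

\begin{lem}\label{lem:greedy}
Let $F$ be a finite, nonempty set of nonzero vectors in a Euclidean space. There is a nonempty subset $P\subseteq F$ such that the cone
$$K_P=\{x:\langle p,x\rangle>0\text{ for all }p\in P\}$$
is nonempty and every $f\in F\setminus P$ can be written as
$$f=-\sum_{p\in P}\lambda_p\,p,\qquad\text{with all }\lambda_p\geq0\text{ and }\sum_{p\in P}\lambda_p\geq1 .$$
\end{lem}

\begin{proof}
Start with $P=\emptyset$ and go through $F$ in order of nondecreasing length. Add the current vector $f$ to $P$ if $K_{P\cup\{f\}}\neq\emptyset$, and reject it otherwise. The first vector is added, and $K_P$ remains nonempty throughout.

Suppose that $f$ is rejected, and let $P'$ be the set of vectors added before it. Then $\langle f,x\rangle\leq0$ on $K_{P'}$, and so also on its closure. Since $K_{P'}\neq\emptyset$, this closure is $\{x:\langle p,x\rangle\geq0\text{ for all }p\in P'\}$. By Farkas' lemma, $-f=\sum_{p\in P'}\lambda_pp$ with all $\lambda_p\geq0$. No vector of $P'$ is longer than $f$, hence
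$$\|f\|\leq\sum_{p\in P'}\lambda_p\|p\|\leq\|f\|\sum_{p\in P'}\lambda_p ,$$
and the sum of the coefficients is at least one.
\end{proof}

\begin{prop}\label{prop:nested}
If some member of $\X$ is unbalanced, then there is a panel $K$ with $C^+(K)\subsetneq sC^-(K)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:greedy} in the space $H$ to the set of all vectors $f_X$ with $X$ unbalanced. The open polyhedral cone $K_P$ is nonempty and different from $H$. Thus it has a facet, and this facet spans some $X_0\in\X$ with $f_{X_0}\in P$. Choose a point $y$ in the relative interior of the facet that lies on no other member of $\X$. Let $K$ be the panel that has $y$ in its boundary and is positive for $X_0$. Then $K\subseteq K_P$. Consequently, $K$ is positive for $X$ if $f_X\in P$, and by the formula in Lemma \ref{lem:greedy} it is negative for all other unbalanced $X$.

Take a point $(x,t)\in C^+(K)$. By \eqref{eq:chambers} and Claim \ref{clm:sectors}(b),
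$$0<t<\langle p,x\rangle\qquad\text{for all }p\in P.$$
We check that $(x,t)\in sS_X^-(K)$ for every $X\in\X$. If $X$ is balanced or $f_X\in P$, this follows from Claim \ref{clm:sectors}(a) or (b). In the remaining case Lemma \ref{lem:greedy} gives
$$-\langle f_X,x\rangle=\sum_{p\in P}\lambda_p\langle p,x\rangle>t\sum_{p\in P}\lambda_p\geq t,$$
and Claim \ref{clm:sectors}(c) applies. By \eqref{eq:chambers}, we have $C^+(K)\subseteq sC^-(K)$.

The hyperplanes of $\A$ through $(y,0)$ are exactly those that contain $X_0$. Hence, in a small ball around $(y,0)$, the sets $C^+(K)$ and $sC^-(K)$ coincide with $S_{X_0}^+(K)$ and $sS_{X_0}^-(K)$, respectively. These sectors have different angles, so the inclusion is proper.
\end{proof}

It remains to treat the case in which no hyperplane contains an unbalanced intersection.

\begin{prop}\label{prop:balanced}
If $H\cap H'$ is balanced in $H$ for all distinct $H,H'\in\A$, then $\A$ is a reflection arrangement.
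\end{prop}

\begin{proof}
By \eqref{eq:chambers} and Claim \ref{clm:sectors}(a), the mirror image of any chamber in any of its walls is the chamber adjacent to it across that wall.

Fix a chamber $C$, let $R$ be the set of reflections in its walls, and let $W$ be the group generated by $R$. Suppose that $w\in W$ and that $wC$ is a chamber. The reflections in the walls of $wC$ are $w\rho w^{-1}$, for $\rho\in R$. Hence the sets $w\rho C$ are precisely the chambers adjacent to $wC$. By induction, $wC$ is a chamber for every $w\in W$. Since the tope graph is connected, all chambers are of this form.

Thus $W$ permutes the chambers, and so it preserves $\A$. Every $H\in\A$ is a wall of some chamber $wC$, which gives $s_H\in W$ and $s_H(\A)=\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A finite reflection group is transitive on its chambers, so (i) implies (ii). Clearly (ii) implies (iii). If one open convex cone is properly contained in another, then it has smaller volume, so (iii) implies (iv). Finally, assume (iv). By Proposition \ref{prop:nested}, applied to each $H\in\A$, the hypothesis of Proposition \ref{prop:balanced} holds, and (i) follows.
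\end{proof}

Condition (iv) can be applied to other quantities than the volume. We give one example, which complements the results of \cite{Win}. The \emph{internal} and the \emph{external angle} of a polytope at a vertex are the volumes of its tangent cone and its normal cone at that vertex.

\begin{cor}
For a $d$-dimensional zonotope in $\R^d$, the following are equivalent: all vertices have the same internal angle; all vertices have the same external angle; the linear hyperplanes orthogonal to the edges form a reflection arrangement.
\end{cor}

\begin{proof}
The normal cones at the vertices are the closures of the chambers of this arrangement, and the tangent cones are their polars. All these cones are $d$-dimensional, and polarity commutes with reflections and reverses proper inclusions. Hence each of the first two conditions implies (iv) in Theorem \ref{thm:main}, and both follow from (ii).
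\end{proof}

\section{Proof of Theorem \ref{thm:comb}}\label{sec:comb}

Throughout this section, $G$ is the tope graph of a simple oriented matroid $M$ of rank $r$. We assume that $r\geq2$, since otherwise $G$ is a vertex or an edge. The main steps follow one pattern: an unwanted configuration at one end of an edge must reappear at the other end, and following it produces an infinite straight walk.

We first show that all topes are simplicial. For realizable oriented matroids this follows from Shannon's theorem that a simplicial tope exists \cite{Sha}. In general there need not be one, as Gu and Knauer recently showed \cite{GK}, so a different argument is required.

\begin{lem}\label{lem:simplicial}
If $G$ is regular, then any two incident edges lie on a convex cycle, and all topes are simplicial.
\end{lem}

\begin{proof}
Let $uv$ be an edge. The number of other edges at $u$ that lie on a convex cycle with $uv$ equals the number of convex cycles through $uv$, and the same holds at $v$. Since $G$ is regular, if some other edge at $u$ lies on no convex cycle with $uv$, then there is such an edge at $v$ as well. Hence two incident edges that lie on no convex cycle extend to an infinite walk in which any two consecutive edges have this property. This contradicts Claim \ref{clm:straight}.

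Now fix a tope $b$ and consider the poset from (M3). A finite bounded poset is a lattice provided that any two elements covering a common element have a join \cite[Lemma 2.1]{BEZ}. Let distinct topes $x$ and $y$ cover $z$. Let $D$ be the convex cycle through $zx$ and $zy$, let $Z$ be its set of $\Theta$-classes, and let $z^*$ be its vertex opposite to $z$.

The gate of $b$ in $D$ is separated from $z$ neither by the class of $zx$ nor by the class of $zy$, so it equals $z$. Thus $S(z)\cap Z=\emptyset$ and $S(z^*)=S(z)\cup Z$, and $z^*$ is an upper bound of $x$ and $y$. If $w$ is any upper bound, then its gate in $D$ is separated from $z$ by both classes, so it equals $z^*$. Hence $Z\subseteq S(w)$ and $z^*\leq w$. The poset is therefore a lattice, and $b$ is simplicial by (M3).
\end{proof}

From now on $G$ is semiregular. The next lemma is the usual coloring of a simplicial arrangement.

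\begin{lem}\label{lem:color}
The edges of $G$ can be colored with $r$ colors so that every vertex is incident with exactly one edge of each color, and the convex cycles are exactly the two-colored cycles.
\end{lem}

\begin{proof}
Each tope has $r$ cocircuits below it, and adjacent topes share $r-1$ of them. Thus every edge defines a bijection between the cocircuits of its ends that fixes the common ones.

Consider a convex cycle with edges $e_1,\dots,e_{2m}$. Its vertices share $r-2$ cocircuits, and the ends of $e_h$ share one more, say $Y_h$. The bijection of $e_h$ sends $Y_{h-1}$ to $Y_{h+1}$, with indices modulo $2m$. The cycle has even length, so the composition of the bijections around it is the identity. By Claim \ref{clm:simply}, the same holds for every closed walk.

Hence a coloring of the cocircuits of one tope with $r$ different colors is transported consistently to all topes. Give each edge the color of the two cocircuits that it exchanges. Every vertex then has one edge of each color, and convex cycles are two-colored. Since any two incident edges lie on a convex cycle, every two-colored cycle is convex.
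\end{proof}

We write $ui$ for the neighbor of $u$ along the edge of color $i$. For $i\neq j$, let $2m_{ij}(u)$ be the length of the cycle with colors $i,j$ through $u$. Clearly $m_{ij}(ui)=m_{ij}(u)$. The \emph{diagram} $\Gamma(u)$ is the graph on the set of colors in which $ij$ is an edge if $m_{ij}(u)\geq3$. Such an edge is \emph{light} at $u$ if $m_{ij}(u)=3$, and \emph{heavy} otherwise.

Semiregularity says that the multiset of the numbers $m_{ij}(u)$ does not depend on $u$. We have to prove the same for each of these numbers separately. Diagrams of chambers of simplicial arrangements, and the way they change across a wall, were studied by Cuntz and M\"ucksch \cite{CM}. We need the following version for oriented matroids.

\begin{lem}\label{lem:change}
Let $i,j,k$ be distinct colors.
\begin{enumerate}[(a)]
\item If neither $j$ nor $k$ is adjacent to $i$ in $\Gamma(u)$, then $m_{jk}(ui)=m_{jk}(u)$.
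\item If $k$ is not adjacent to $i$ in $\Gamma(u)$, then $jk$ is an edge of $\Gamma(ui)$ if and only if it is an edge of $\Gamma(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $D$ and $D'$ be the cycles with colors $j,k$ through $u$ and $ui$. The two 4-cycles through the edge from $u$ to $ui$ show that $D$ and $D'$ have two $\Theta$-classes in common, and hence all of them. By (M2), changing the coordinate that separates $u$ from $ui$ maps $D$ onto $D'$. Thus the two cycles have the same length and span a prism. The 4-cycles of the prism are two-colored, so all edges between $D$ and $D'$ have color $i$. In particular, $m_{ij}=m_{ik}=2$ at every vertex of $D$.

(b) Suppose that $m_{ik}(u)=m_{jk}(u)=2$. The last sentence, with the roles of $i$ and $k$ exchanged, gives $m_{jk}(ui)=2$. The converse follows by exchanging $u$ and $ui$.
\end{proof}

\begin{prop}\label{prop:diagram}
The diagram $\Gamma(u)$ has no triangles and does not depend on $u$.
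\end{prop}

\begin{proof}
The color $i$ has the same neighbors in $\Gamma(u)$ and in $\Gamma(ui)$. By Lemma \ref{lem:change}(b), the two diagrams can differ only in edges between these neighbors. They also have the same number of edges. Hence $i$ lies in the same number of triangles in both.

Suppose that a color $i_0$ lies in a triangle of $\Gamma(u_0)$. We define a walk inductively. Given a color $i_h$ that lies in a triangle of $\Gamma(u_h)$, put $u_{h+1}=u_hi_h$. Then $i_h$ lies in a triangle of $\Gamma(u_{h+1})$. Let $i_{h+1}$ be one of the other two colors of this triangle, chosen different from $i_{h-1}$ if $h\geq1$.

In this infinite walk, no two consecutive edges lie on a 4-cycle, and any three consecutive edges have three different colors. Thus the walk is straight, contrary to Claim \ref{clm:straight}. So no diagram has a triangle, and the first paragraph gives $\Gamma(ui)=\Gamma(u)$.
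\end{proof}

We denote the common diagram by $\Gamma$ and turn to the numbers on its edges.

\begin{lem}\label{lem:light}
If an edge of $\Gamma$ is light at $u$ and heavy at $ui$, then it does not contain $i$, and one of its ends is joined to $i$ by an edge that is heavy at both $u$ and $ui$.
\end{lem}

\begin{proof}
Let $jk$ be the edge. It does not contain $i$, since the numbers on edges containing $i$ are the same at $u$ and $ui$. By Lemma \ref{lem:change}(a), we may assume that $j$ is adjacent to $i$. Then $k$ is not adjacent to $i$, so $m_{ik}=2$ at every vertex of $G$. Assume, for a contradiction, that $m_{ij}(u)=m_{jk}(u)=3$.

Edges with colors $i,j,k$ preserve the other $r-3$ cocircuits of $u$. By (M2), we may therefore assume that $r=3$. Let $a,b,c$ be the $\Theta$-classes of the edges at $u$ with colors $i,j,k$. Let $\{a,b,p\}$ and $\{b,c,q\}$ be the sets of classes of the two convex 6-cycles through $u$. Comparing opposite edges in these 6-cycles and in the 4-cycles with colors $i,k$, we find the following classes:
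$$
\begin{array}{c|cccc}
 & ui & u & uj & ujk\\ \hline
\text{color } i & a & a & p & p\\
\text{color } j & p & b & b & c\\
\text{color } k & c & c & q & q
\end{array}
$$

Let $P$ be the flat spanned by $p$ and $c$. It is the set of classes of the cycle with colors $j,k$ through $ui$, and also of the cycle with colors $i,j$ through $ujk$. These cycles are different. In rank three, the only covectors with zero set $P$ are two opposite cocircuits. Hence every element outside $P$ separates $ui$ from $ujk$, and so it is one of $a,b,q$. Symmetrically, every element outside the flat $Q$ spanned by $q$ and $a$ is one of $c,b,p$.

The flats $\{a,c\}$ and $\{b,c,q\}$ do not contain $p$, so $a,b\notin P$. It follows that $P\neq Q$ and $P\setminus\{p,c\}\subseteq Q$. Two different flats of rank two share at most one element. Thus $m_{jk}(ui)=|P|\leq3$, a contradiction.
\end{proof}

\begin{lem}\label{lem:heavy}
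At no vertex of $G$ are two incident edges of $\Gamma$ both heavy.
\end{lem}

\begin{proof}
Call $(u;x,y,z)$ a \emph{position} if $x\neq z$ and the edges $xy$ and $yz$ of $\Gamma$ are heavy at $u$. Suppose that a position exists. From it we walk along the edge of color $z$ to the vertex $uz$, at which $yz$ is still heavy. There are two cases.

First, suppose that some edge $zt$ with $t\neq y$ is heavy at $uz$. Then $(uz;y,z,t)$ is a position, and we continue from it.

Second, suppose that $yz$ is the only edge containing $z$ that is heavy at $uz$. We claim that some edge $yt$ with $t\neq z$ is heavy at $uz$. If $xy$ is, take $t=x$. If not, then some edge is light at $u$ and heavy at $uz$, because both vertices have the same number of light edges. By Lemma \ref{lem:light} and the assumption of this case, that edge contains $y$ and not $z$, as claimed. We now walk on along the edge of color $y$. Both $zy$ and $yt$ remain heavy, so $(uzy;z,y,t)$ is a position, and we continue from it.

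This defines an infinite walk. Every position $(u;x,y,z)$ after the first is reached by edges of colors $x,y$, in this order, and is left by an edge of color $z\neq x$. Therefore no four consecutive edges use only two colors. Moreover, any two consecutive edges lie on a convex cycle of length at least eight. Thus the walk is straight, contrary to Claim \ref{clm:straight}.
\end{proof}

\begin{prop}\label{prop:constant}
The numbers $m_{ij}(u)$ do not depend on $u$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:light} and \ref{lem:heavy}, no edge of $\Gamma$ is light at one vertex of $G$ and heavy at an adjacent one. Hence the set of heavy edges does not depend on the vertex.

Suppose that a component of $\Gamma$ contains two heavy edges. Then there is a path $x_0x_1\dots x_l$ in $\Gamma$, with $l\geq3$, whose first and last edges are heavy. The infinite walk in $G$ with the periodic sequence of colors
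$$x_0,\,x_1,\,\dots,\,x_{l-1},\,x_l,\,x_{l-1},\,\dots,\,x_1,\,x_0,\,x_1,\,\dots$$
is straight, which is impossible. So every component has at most one heavy edge.

By Lemma \ref{lem:change}(a), passing from $u$ to $ui$ can now change only one number, namely the one on the heavy edge in the component of $i$. Since the multiset of all the numbers is preserved, this one does not change either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comb}]
Cayley graphs are vertex-transitive and hence semiregular. Conversely, let $G$ be semiregular, and let
$$W=\langle s_1,\dots,s_r\mid s_i^2=1,\ (s_is_j)^{m_{ij}}=1\text{ for }i\neq j\rangle$$
be the Coxeter group given by Proposition \ref{prop:constant}. It acts on the vertices of $G$ by $us_i=ui$. For a fixed vertex $u_0$, the map $w\mapsto u_0w$ is a color-preserving covering of $G$ by the Cayley graph of $W$.

In both graphs the cycles with colors $i,j$ have length $2m_{ij}$. Hence the map extends to a covering of the complexes obtained by attaching discs to all two-colored cycles. By Claim \ref{clm:simply} and Lemma \ref{lem:color}, the complex of $G$ is simply connected. Thus the covering is an isomorphism, and $W$ is finite.

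The Cayley graph of a finite Coxeter group is the tope graph of its reflection arrangement \cite[Section 2.3]{OM}, so the last assertion follows from (M1).
\end{proof}

\section{Concluding remarks}

We have shown that reflection arrangements can be recognized from the volumes of their chambers, and their oriented matroids from the degrees and the lengths of convex cycles in the tope graph. Some simple examples mark the limits of these results.

Theorem \ref{thm:main} does not extend to infinite affine arrangements. Every affine image of the tiling of the plane by equilateral triangles is cut out by lines and has congruent chambers. There the traverse described after Claim \ref{clm:sectors} need not stop.

Theorem \ref{thm:comb} does not extend to all partial cubes, as the generalized Petersen graph $G(10,3)$ shows \cite{Mcubic}. It is also not enough to count only the 4-cycles. The nine mirrors of a cube, together with the four planes through its center orthogonal to its diagonals, cut the sphere into the barycentric subdivision of the cuboctahedron. The tope graph is cubic and each vertex lies on exactly one 4-cycle, but only half of the vertices lie on a convex 6-cycle.

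Finally, condition (iv) in Theorem \ref{thm:main} applies to every measure of size that is invariant under reflections and strictly increasing under inclusion. The spherical inradius is increasing, but not strictly, and our argument leaves the following question open.

\begin{prob}
Suppose that all chambers of an arrangement meet the unit sphere in sets with the same spherical inradius. Must it be a reflection arrangement?
\end{prob}

\end{document}
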